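\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wt}{\widetilde}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\D{\mathcal{D}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}

\begin{document}
\title{Average-case trace reconstruction: a short proof of the subpolynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A \emph{trace} of a bit string is the subsequence that survives when
  its bits are deleted independently with probability $q$. Peres and
  Zhai \cite{PZ17} proved that for $q < 1/2$, a uniformly random string
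  of length $n$ can be recovered with high probability from
  $e^{O(\log^{1/2} n)}$ independent traces.

  We give a short and elementary proof of their theorem. It has three
  ingredients: 1) a one-step recursion that controls greedy alignment;
  2) a coupling that reads a generating function of the input, at a
  real point, from a roughly aligned trace; and 3) an estimate for
  Chebyshev polynomials, in the spirit of Borwein, Erd\'elyi, and K\'os
  \cite{BEK99}. The proof needs no anchors, no second alignment stage,
  and no complex analysis.
\end{abstract}

\section{Introduction}

Fix a deletion probability $q$, and put $p = 1 - q$. To pass a string
$\bx \in \{0,1\}^n$ through the \emph{deletion channel}, keep each of
its bits with probability $p$, independently, and list the kept bits in
order. The list is a \emph{trace} of $\bx$. In \emph{trace
reconstruction}, one sees independent traces of an unknown string and
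must name the string.

The number of traces required depends on whether one must succeed for
every input (the worst case) or only for most inputs (the average
case). This paper gives a new proof of the following average-case
result.

\begin{theorem}[Peres and Zhai \cite{PZ17}] \label{thm:main}
  For every $q < \frac{1}{2}$ there is a constant $C_q$ such that, for
  all $n$, a uniformly random string $\bX \in \{0,1\}^n$ can be
  recovered from at most $\exp\left(C_q \sqrt{\log n}\right)$
  independent traces with probability at least $1 - \frac{C_q}{n}$.
\end{theorem}

Apart from the inequalities of Markov and Hoeffding and the definition
of the Chebyshev polynomials, everything we use is proved below.

\subsection{Related work}

For constant $q$ below a small threshold, Holenstein, Mitzenmacher,
Panigrahy, and Wieder \cite{HMPW08} reconstructed random strings from
polynomially many traces. Theorem \ref{thm:main} was the first
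subpolynomial bound. Holden, Pemantle, Peres, and Zhai \cite{HPPZ20}
later obtained $\exp(O(\log^{1/3} n))$ for all $q < 1$, and Rubinstein
\cite{R23} obtained $\exp(\wt{O}(\log^{1/5} n))$. Each of these three
subpolynomial bounds is proved by a coarse alignment of the traces,
then a fine alignment, and then an argument from complex analysis. Our
contribution is a simpler proof of the first of them. We do not improve
the known bounds, and we do not address running time.

In the worst case, the bound $\exp(\wt{O}(n^{1/2}))$ of \cite{HMPW08}
was lowered to $\exp(O(n^{1/3}))$ by Nazarov and Peres \cite{NP17} and
by De, O'Donnell, and Servedio \cite{DOS17}, and then to
$\exp(\wt{O}(n^{1/5}))$ by Chase \cite{C21}. Recent preprints give a
quasipolynomial upper bound (Burudgunte, Valiant, and Wang
\cite{BVW26}; see also \cite{OAI26a}) and a superpolynomial lower bound
\cite{OAI26b}.

We borrow several ideas. Our stopping rule is the greedy initial
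alignment of \cite{PZ17}, which has a precursor in Mitzenmacher's
survey \cite{M09}. Summing the bits of a trace with geometric weights,
and comparing candidate strings through such averages, comes from
\cite{NP17, DOS17}; random shifts were incorporated into that method in
\cite{PZ17}. Lemma \ref{lemma:poly} is a discrete variant of the lower
bounds of Borwein, Erd\'elyi, and K\'os \cite{BEK99} for polynomials
with bounded coefficients on $[0,1]$. Its proof adapts the Chebyshev
kernel argument with which they bound the multiplicity of a zero at
$1$. What we believe to be new is the recursion in Lemma
\ref{lemma:recursion}, and the observation that real weights make fine
alignment unnecessary.

\subsection{Outline of approach}

Suppose that a competitor $\bx'$ agrees with the true string $\bx$ in
exactly its first $k$ bits. We rule it out with a statistic that
depends only on this common prefix. Let $L$ be a large multiple of
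$\log n$.

\subsubsection{Alignment step}

Read a trace until it ceases to be a subsequence of the first $k - L$
bits of $\bx$. At that moment the channel has certainly passed input
position $k - L$. It has passed position $k$ only if the trace of the
first $k$ bits is a subsequence of the first $k - L$. For random input
this has probability at most $(2q)^L$. The proof matches the trace to
the input from right to left, so that the bits not yet examined remain
uniform.

\subsubsection{Reconstruction step}

After stopping, skip a geometrically distributed number of bits and
read the next one. Because the geometric law is memoryless, the bit
read has means under $\bx$ and $\bx'$ that differ by a positive factor
times $\sum_j (x_{k+1+j} - x'_{k+1+j}) z^j$, up to a negligible error.
Here $z \in (0,1)$ is determined by the law of the skip. The
uncertainty in the alignment affects only the positive factor, and
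costs about $z^L$ at worst. We then find $z$ with
$1 - z = O(L^{-1/2})$ at which the sum has modulus $e^{-O(\sqrt{L})}$
or more. Both losses are therefore $e^{-O(\sqrt{\log n})}$.

In \cite{PZ17} the point $z$ is complex, so different alignment errors
can cancel one another, and the fine alignment is there to prevent
this. For positive $z$ no such cancellation is possible.

\subsection{Notation}

For a string $\bx$ of length $|\bx|$, put
$\bx^{a:b} = (x_a, \ldots, x_b)$, which is empty if $b < a$.
Juxtaposition denotes concatenation, and $\by \preceq \bx$ means that
$\by$ is a subsequence of $\bx$, not necessarily a contiguous one. The
law of a trace of $\bx$ is $\D_p(\bx)$, and $\E_\bx f$ is the mean of a
function $f$ under this law. Logarithms are natural. One trace suffices
when $q = 0$, so we assume $0 < q < \frac{1}{2}$ throughout.

\subsection{Organization of the paper}

Section \ref{sec:align} treats the alignment step and Section
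\ref{sec:reconstruct} the reconstruction step. Section \ref{sec:proof}
deduces Theorem \ref{thm:main}.

\section{Alignment by a subsequence test} \label{sec:align}

We need just one property of the input.

\begin{definition}
  Let $L$ be a positive integer. A string $\bx \in \{0,1\}^n$ is
  {\bf $L$-good} if, for every $k$ with $L \le k \le n$, a trace
  $\bY \sim \D_p(\bx^{1:k})$ satisfies
  \[ \P\left( \bY \preceq \bx^{1:(k-L)} \right) \le \frac{1}{n}. \]
\end{definition}

\begin{lemma} \label{lemma:good}
  A uniformly random $\bX \in \{0,1\}^n$ is $L$-good with probability
  at least $1 - n^2 (2q)^L$.
\end{lemma}

This will follow from the next estimate, in which the probability is
over both the input and the deletions.

\begin{lemma} \label{lemma:recursion}
  Let $m, d \ge 0$, let $\bX \in \{0,1\}^m$ be uniformly random, and
  let $\bv \in \{0,1\}^d$ be fixed. If $\bY \sim \D_p(\bX\bv)$, then
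  \[ \P(\bY \preceq \bX) \le (2q)^d. \]
\end{lemma}
\begin{proof}
  We induct on $m + d$. There is nothing to prove if $d = 0$, so write
  $\bv = \bv' b$, where $b$ is a bit, and let $\bY'$ be the part of
  $\bY$ that comes from $\bX\bv'$. If the last bit $b$ is deleted, then
  $\bY = \bY'$, and the conditional probability of $\bY \preceq \bX$ is
  at most $(2q)^{d-1}$ by induction.

  If it is kept, then $\bY = \bY' b$, and $\bY \preceq \bX$ requires
  that $b$ occur in $\bX$. Condition on its last occurrence being at
  position $m - g + 1$, where $1 \le g \le m$. This event has
  probability $2^{-g}$, determines the last $g$ bits of $\bX$, and
  leaves $\bX' = \bX^{1:(m-g)}$ uniform. Now $\bY \preceq \bX$ if and
  only if $\bY' \preceq \bX'$. Moreover, $\bY'$ is a trace of the
  string consisting of $\bX'$ followed by $d - 1 + g$ fixed bits, whose
  total length is $m + d - 1$. By induction, the conditional
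  probability is at most $(2q)^{d-1+g}$. Since
  $p \sum_{g \ge 1} q^g = q$, we obtain
  \[ \P(\bY \preceq \bX)
     \le q (2q)^{d-1} + p \sum_{g \ge 1} 2^{-g} (2q)^{d-1+g}
     = (2q)^d. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:good}]
  Fix $k$, condition on the $L$ bits $\bX^{(k-L+1):k}$, and apply Lemma
  \ref{lemma:recursion}. This shows that the probability in the
  definition of goodness, viewed as a function of $\bX$, has mean at
  most $(2q)^L$. By Markov's inequality, it exceeds $1/n$ with
  probability at most $n(2q)^L$. Sum over the at most $n$ values of
  $k$.
\end{proof}

\section{Reconstruction from rough alignment} \label{sec:reconstruct}

Fix an integer $K \ge 6$, and set
\[ L = K^2, \qquad z_i = e^{-i/L}, \qquad \alpha_i = \frac{1 - z_i}{p}
   \qquad (1 \le i \le 4K). \]
Since $z_i \ge e^{-2/3} > \frac{1}{2} > q$, we have $0 < \alpha_i < 1$.

Let $\bu$ be a string of length $k$, and let $\by$ be any string. If
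$k \ge L$, the \emph{stopping position} $\tau_\bu(\by)$ is the least
$j$ for which $\by^{1:j} \not\preceq \bu^{1:(k-L)}$, or $\infty$ if
there is none. If $k < L$, we set $\tau_\bu(\by) = 0$. Our statistics
are
\[ f_{\bu,i}(\by) = \sum_{\tau_\bu(\by) < j \le |\by|}
   \alpha_i (1 - \alpha_i)^{j - \tau_\bu(\by) - 1} \, y_j. \]
If the bits of $\by$ are \emph{marked} independently with probability
$\alpha_i$, then $f_{\bu,i}(\by)$ is the probability that the first
marked bit after the stopping position exists and equals $1$. In
particular, $0 \le f_{\bu,i} \le 1$.

These statistics separate a good string from every other string.

\begin{lemma} \label{lemma:separate}
  Let $\bx, \bx' \in \{0,1\}^n$ be distinct, let $\bu$ be their longest
  common prefix, and suppose that $\bx$ is $L$-good. Then for some $i$
  with $1 \le i \le 4K$,
  \[ \left| \E_\bx f_{\bu,i} - \E_{\bx'} f_{\bu,i} \right|
     \ge e^{-10K} - \frac{2}{n}. \]
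\end{lemma}

We first bound the left side in terms of a polynomial, and then show
that the polynomial cannot be small at all of the points $z_i$.

\begin{lemma} \label{lemma:coupling}
  In the setting of Lemma \ref{lemma:separate}, put $k = |\bu|$ and
  \[ A(z) = \sum_{j=0}^{n-k-1} (x_{k+1+j} - x'_{k+1+j}) z^j. \]
  Then for every $i$ with $1 \le i \le 4K$,
  \[ \left| \E_\bx f_{\bu,i} - \E_{\bx'} f_{\bu,i} \right|
     \ge z_i^L (1 - z_i) |A(z_i)| - \frac{2}{n}. \]
\end{lemma}
\begin{proof}
  Write $z = z_i$. Generate marked traces of $\bx$ and $\bx'$ together,
  using the same deletions and marks for both. Thus each input position
  is, independently, deleted with probability $q$, kept and marked with
  probability $p\alpha_i = 1 - z$, and otherwise kept and unmarked. Let
  $B$ and $B'$ be the first marked bits after the stopping positions of
  the two traces, with value $0$ if there is no such bit. Then
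  $\E_\bx f_{\bu,i} - \E_{\bx'} f_{\bu,i} = \E[B - B']$.

  Both traces begin with the same marked string $\bY$, which comes from
  the first $k$ input positions. Let $F$ be the event that $k \ge L$
  and $\bY \preceq \bu^{1:(k-L)}$. Goodness gives $\P(F) \le 1/n$.
  Outside $F$, both traces stop at $\tau = \tau_\bu(\bY) \le |\bY|$.
  Let $G$ be the event that $F$ fails and no bit of $\bY$ after
  position $\tau$ is marked.

  Outside $F \cup G$, the same bit of $\bY$ is read in both traces, so
  $B = B'$. On $G$, the bits $B$ and $B'$ come from the first marked
  input position after $k$, if there is one. Since $G$ depends only on
  the first $k$ positions, given $G$ this position is $k + 1 + j$ with
  probability $(1 - z)z^j$, for $0 \le j < n - k$. Hence
  \begin{equation} \label{eq:identity}
    \E[B - B'] = \P(G) (1 - z) A(z) + \E[(B - B') \1_F].
  \end{equation}

  It remains to bound $\P(G)$. Outside $F$, each bit of $\bY$ after
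  position $\tau$ comes from an input position in $(k - L, k]$. This is
  trivial for $k < L$. For $k \ge L$, it holds because the bits kept
  from the first $k - L$ positions form a subsequence of
  $\bu^{1:(k-L)}$, so $\tau$ exceeds their number. With probability at
  least $z^L$, no input position in $(k - L, k]$ is marked. Therefore
  $\P(G) \ge z^L - 1/n$. The lemma follows from \eqref{eq:identity},
  since $(1 - z)|A(z)| \le 1$ and the last term has modulus at most
  $1/n$.
\end{proof}

\begin{lemma} \label{lemma:poly}
  Let $A(z) = \sum_j a_j z^j$ be a polynomial with $|a_0| = 1$ and
  $|a_j| \le 1$ for all $j$. Then
  $\max_{1 \le i \le 4K} |A(z_i)| \ge 81^{-K}$.
\end{lemma}
\begin{proof}
  The Chebyshev polynomials of the second kind are given by $U_0 = 1$,
  $U_1 = 2t$, and $U_{r+1} = 2tU_r - U_{r-1}$, and they satisfy
  $U_r(\cos\theta) = \sin((r+1)\theta)/\sin\theta$. Take $U = U_{K-1}$,
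  which has degree $K - 1$. The trigonometric formula gives $U(1) = K$
  and $(1 - t^2)U(t)^2 \le 1$ on $[-1,1]$. By the recurrence, the
  absolute values of the coefficients of $U$ sum to at most $3^{K-1}$.
  Consequently,
  \[ R(t) := \frac{t^2 U(t)^4}{K^4} = \sum_{i=1}^{4K} c_i t^i
     \quad\text{satisfies}\quad R(1) = 1
     \quad\text{and}\quad \sum_i |c_i| \le 81^{K-1}. \]
  For $j \ge 1$ and $t = e^{-j/L}$, using $K^4 = L^2$, we have
  \[ 0 \le R(t) \le \frac{t^2}{L^2 (1 - t^2)^2}
     = \frac{1}{4L^2 \sinh^2(j/L)} \le \frac{1}{4j^2}. \]
  Since $z_i^j = (e^{-j/L})^i$, exchanging the order of summation gives
  \[ \left| \sum_{i=1}^{4K} c_i A(z_i) \right|
     = \left| \sum_{j \ge 0} a_j R(e^{-j/L}) \right|
     \ge 1 - \sum_{j \ge 1} \frac{1}{4j^2}
     = 1 - \frac{\pi^2}{24} > \frac{1}{2}. \]
  The left side is at most $81^{K-1} \max_i |A(z_i)|$, which proves the
  claim.
\end{proof}

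\begin{proof}[Proof of Lemma \ref{lemma:separate}]
  The polynomial $A$ of Lemma \ref{lemma:coupling} has coefficients in
  $\{-1, 0, 1\}$, and its constant term is nonzero because
  $x_{k+1} \ne x'_{k+1}$. Lemma \ref{lemma:poly} supplies an index $i$
  with $|A(z_i)| \ge 81^{-K} \ge e^{-5K}$. We also have
  \[ z_i^L = e^{-i} \ge e^{-4K} \qquad\text{and}\qquad
     1 - z_i \ge 1 - e^{-1/L} \ge \frac{1}{K^2 + 1} \ge e^{-K}. \]
  Insert these three bounds into Lemma \ref{lemma:coupling}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Choose
\[ K = \ceil{\sqrt{\frac{3 \log n}{\log(1/(2q))}}\,}, \qquad L = K^2,
   \qquad \delta = e^{-10K}, \qquad
   N = \ceil{8 \delta^{-2} \log(8Kn^2)}. \]
Then $(2q)^L \le n^{-3}$. Once $n$ exceeds a constant depending only on
$q$, we also have $K \ge 6$, $\delta \ge 4/n$, and
$N \le \exp(C_q \sqrt{\log n})$ for a suitable $C_q$. We may assume
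that $n$ is this large, because enlarging $C_q$ makes the theorem
vacuous for the remaining $n$.

Draw $N$ traces of $\bX$, and let $\hat{f}_{\bu,i}$ be the average of
$f_{\bu,i}$ over them. Call $\bx \in \{0,1\}^n$ {\bf consistent} if
\[ \left| \hat{f}_{\bu,i} - \E_\bx f_{\bu,i} \right| < \frac{\delta}{4}
   \qquad \text{for all } \bu = \bx^{1:k} \text{ with } 0 \le k < n
   \text{ and all } 1 \le i \le 4K. \]
This condition can be checked from the traces. We output a consistent
string if there is one, and an arbitrary string otherwise.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Hoeffding's inequality \cite{H63} says that an average of $N$
  independent $[0,1]$-valued random variables differs from its mean by
  $t$ or more with probability at most $2e^{-2Nt^2}$. Condition on
  $\bX$, and apply it with $t = \delta/4$ to each of the $4Kn$
  requirements for $\bX$ to be consistent. We find that $\bX$ is
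  inconsistent with probability at most
  $8Kn \, e^{-N\delta^2/8} \le 1/n$. By Lemma \ref{lemma:good}, it
  fails to be $L$-good with probability at most $n^2(2q)^L \le 1/n$.

  Suppose that $\bX = \bx$ is both consistent and $L$-good. If some
  $\bx' \ne \bx$ were also consistent, then the longest common prefix
  $\bu$ of $\bx$ and $\bx'$ would satisfy
  \[ \left| \E_\bx f_{\bu,i} - \E_{\bx'} f_{\bu,i} \right|
     < \frac{\delta}{2} \le \delta - \frac{2}{n}
     \qquad \text{for all } 1 \le i \le 4K, \]
  contrary to Lemma \ref{lemma:separate}. So $\bx$ is the only
  consistent string. The output therefore equals $\bX$ with probability
  at least $1 - 2/n$.
\end{proof}

\end{document}
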